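\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ghat}{\widehat{G}}

\begin{document}

\title{A Simpler Density Independent Algorithm\\
for Sparsifying $k$-Step Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Jindal, Kolev, Peng and Sawlani: the
$k$-step random walk graph of a weighted undirected graph can be sparsified to
$O(\eps^{-2}n\log n)$ edges in about $m+k^2\eps^{-2}n\log^4 n$ time.
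The obstacle to a running time linear in $m$ is that the usual estimate of an
effective resistance is a sum of $\Theta(\log n)$ nonnegative terms.
We estimate the inverse square root of the resistance by such a sum instead.
Partial sums then bound the resistance from above, so most edges can be
discarded after a constant number of terms.
This replaces the low stretch trees and the chain of tree-heavy graphs in the
original proof, and slightly improves the running time.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Many graph algorithms work with several steps of a random walk at once.
The $k$-step transition probabilities of a weighted undirected graph $G$
describe another undirected graph $G^k$. Such powers appear in parallel linear
system solvers~\cite{PS14} and in sampling from Gaussian graphical
models~\cite{CCLPT15}. They are often too dense to write down, since each
neighborhood in $G$ becomes a clique in $G^2$. One therefore wants to compute,
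directly from $G$, a sparse graph whose Laplacian approximates that of $G^k$.

For a graph with $n$ vertices and $m$ edges, Cheng et al.~\cite{CCLPT15} did
this in $O(\eps^{-2}k^2m\log^{O(1)}n)$ time by sampling walks.
Jindal, Kolev, Peng and Sawlani~\cite[Theorem 1.1]{JKPS17} moved the overhead
from $m$ to $n$, a property they call \emph{density independence}. They obtain
$O(\eps^{-2}n\log n)$ edges in $\widehat O(m+k^2\eps^{-2}n\log^4n)$ time, where
$\widehat O$ hides a factor of at most $(\log\log n)^2$.
Later algorithms for large $k$ or for directed graphs~\cite{MRSV19,APPSV23}
again have polylogarithmic factors on $m$.
We give a simpler proof of the theorem of Jindal et al., in the following
slightly stronger form.

\begin{theorem}
\label{thm:main}
\textbf{(Sparsifying Powers of a Graph)}
There is a randomized algorithm that takes a graph $G$ with arbitrary positive
weights, an integer $k\ge1$ and an error $\eps\in(0,1)$, runs in time
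\[
O\bigl(m+n\log^4n+\eps^{-2}k(k+\log n)\,n\log^2n\bigr)
\le O\bigl(m+k^2\eps^{-2}n\log^4n\bigr),
\]
and with high probability outputs an $\eps$-sparsifier of $G^k$ with
$O(\eps^{-2}n\log n)$ edges.
\end{theorem}

The main difficulty is already present when $k=1$.
Spielman and Srivastava~\cite{SS11} estimate an effective resistance by a sum of
$\Theta(\log n)$ squares. Evaluating this sum on every edge takes
$\Theta(m\log n)$ time, however fast the underlying linear systems are solved.
Koutis, Levin and Peng~\cite{KLP15} identified this bottleneck and avoided it by
bounding resistances with tree paths. Jindal et al.\ follow that route. They
combine two low stretch constructions~\cite{AN12,CMPPX14}, a chain of graphs in
which a tree is gradually rescaled, two rounds of sparsification per link of the
chain, and a resistance estimator adapted from the internals of~\cite{KLPSS16}.

Our observation is that the sum can be made to point the other way.
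To discard an edge we must know that its resistance $R$ is small, whereas a
partial sum of squares can only show that $R$ is large.
We instead estimate $1/\sqrt R$ by a sum of nonnegative terms, each available in
constant time. We read terms until they show that the edge will not be sampled,
and then stop. The sample is exactly the one that full evaluation would give,
but the $\log n$ factor on $m$ disappears.
Apart from textbook facts and Chernoff bounds, the only result we quote is a
Laplacian solver. The solver is itself built from tree embeddings, but we use it
as a black box, and only on graphs with $O(n\log n)$ edges.

The other ingredients are known, and we prove them in the form we need.
Section~\ref{sec:walks} is the walk sampler of~\cite{CCLPT15} as refined
in~\cite{JKPS17}. That paper introduced the double cover for this purpose and,
following~\cite{KS16}, applied the triangle inequality to resistance estimates.
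We only streamline it, using one algorithm for both parities of $k$ and a test
vector in place of Schur complements.
In Section~\ref{sec:sample}, the embedding is a variant of that in~\cite{SS11},
and the recursion on half of the edges is due to Cohen et al.~\cite{CLMMPS15}.
Our terms come from coordinate cuts with exponential clocks, as in the Mondrian
process~\cite{RT08}. Estimating a total by a minimum of exponentials goes back
to~\cite{Coh97}, our lookup structure is the one used with suffix
arrays~\cite{MM93,BF00}, and abandoning a sum early is an old device in nearest
neighbor search~\cite{BG85}. To our knowledge, their use for resistance sampling
is new.

\section{Background}
\label{sec:background}

Running times count exact arithmetic operations and draws from uniform, Gaussian
and exponential distributions at unit cost.
\emph{With high probability} (w.h.p.) means with probability $1-n^{-c}$ for any
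desired constant $c$, on which the hidden constants may depend.
Every step uses fresh randomness and is analyzed assuming that the earlier steps
succeeded; a union bound combines the steps.
A run that exceeds its time or size bound is stopped and counted as a failure.

\subsection{Random Walks and Their Laplacians}

Let $G=(V,E,w)$ have weighted adjacency matrix $A$, diagonal degree matrix $D$
and Laplacian $L_G=D-A$. We merge parallel edges by radix sort, so $m\le n^2$.
The input graph has no isolated vertices, and it may have loops.
The graph $G^k$ has adjacency matrix $A(D^{-1}A)^{k-1}$, which is symmetric and
has the same row sums as $A$. Thus
\[
L_{G^k}=D-A(D^{-1}A)^{k-1}.
\]
Write $\chi_{uv}=\mathbf 1_u-\mathbf 1_v$. Expanding the matrix product over all
walks $\pi=(u_0,\dots,u_k)$ gives
\begin{equation}
\label{eq:walks}
L_{G^k}=\frac12\sum_\pi w_\pi\,\chi_{u_0u_k}\chi_{u_0u_k}^T,
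\qquad\text{where}\qquad
w_\pi=\frac{\prod_{j=1}^{k}w_{u_{j-1}u_j}}{\prod_{j=1}^{k-1}D_{u_ju_j}}.
\end{equation}

\subsection{Spectral Approximations and Effective Resistances}

A graph $H$ on $V$ is an \emph{$\eps$-sparsifier} of $G$ if
$(1-\eps)L_G\preceq L_H\preceq(1+\eps)L_G$.
The \emph{effective resistance} $R_G(u,v)$ is $\chi_{uv}^TL_G^\dag\chi_{uv}$ if
$u$ and $v$ are connected, and $\infty$ otherwise.
We use the following standard properties; see, e.g.,~\cite{LP16}.

\begin{fact}
\label{fact:er}
\leavevmode
\begin{enumerate}
\item If $u$ and $v$ are connected, then
$(x_u-x_v)^2\le R_G(u,v)\,x^TL_Gx$ for all $x\in\R^V$.
\item (Monotonicity) If $L_G\preceq\kappa L_H$, then $R_H\le\kappa R_G$.
\item (Triangle inequality) $R_G(u,v)\le R_G(u,t)+R_G(t,v)$.
\item (Foster's theorem) $\sum_{e\in E}w_eR_G(e)\le n-1$.
\item (Parallel rule) Adding an edge $e$ to a graph changes $w_eR(e)$ from $a$
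to $a/(1+a)$, read as $1$ if $a=\infty$. The new value lies between
$\frac12\min(1,a)$ and $1$.
\end{enumerate}
\end{fact}

Write $\|x\|_L=\sqrt{x^TLx}$. We use the following solver.

\begin{fact}[{\cite[Theorem 1.1]{CKPPR14}}]
\label{fact:solver}
Given the Laplacian $L$ of a graph with $n$ vertices and $h$ edges, a vector
$b=Ly$ and $\delta\in(0,1/2)$, one can w.h.p.\ find $z$ with
$\|z-y\|_L\le\delta\|y\|_L$ in expected time
$O(h\log^{1/2}n\,(\log\log n)^4\log(1/\delta))$.
\end{fact}

\subsection{Sampling by Effective Resistances}

\begin{fact}[{Matrix Chernoff bound~\cite[Theorem 1.1]{Tro12}}]
\label{fact:matrix}
Let $X_1,\dots,X_N$ be independent random positive semidefinite $n\times n$
matrices with $\sum_i\E X_i=L$ and $X_i\preceq L/K$ always. For $\eps\in(0,1)$,
we have $(1-\eps)L\preceq\sum_iX_i\preceq(1+\eps)L$ except with probability
$2ne^{-\eps^2K/3}$.
\end{fact}

We write $K_\eps=C\eps^{-2}\log n$, with $C$ large enough that the conclusion
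holds w.h.p.\ for $K=K_\eps$.
We also use the scalar Chernoff bound, in its usual form for averages of
independent variables and in the following form, proved in
Appendix~\ref{sec:deferred}.

\begin{fact}
\label{fact:scalar}
Let $X_1,\dots,X_N\in[0,1]$ be revealed in order, and let $\mu_i$ be the
conditional mean of $X_i$ given everything revealed before it. Then w.h.p.\
$\sum_iX_i\le2\sum_i\mu_i+O(\log n)$ and $\sum_i\mu_i\le2\sum_iX_i+O(\log n)$.
\end{fact}

The rest of the paper is organized around one object.

\begin{definition}
For $K\ge1$, a \emph{$K$-sample} of a loopless graph $G$ consists of:
\begin{enumerate}
\item numbers $r_e\ge R_G(e)$ with $\sum_ew_er_e=O(n)$, stored implicitly so
that any one of them can be computed in $O(\log n)$ time;
\item the counts $N_e=\lceil Kw_er_e-U_e\rceil$, where, given $r$, the $U_e$ are
independent and uniform in $(0,1)$.
\end{enumerate}
\end{definition}

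Thus $N_e$ is $Kw_er_e$ rounded up or down at random, and $\E N_e=Kw_er_e$.
We view $N_e$ as the number of successes in $\lfloor Kw_er_e\rfloor+1$
independent trials, all but the last of which are certain to succeed.
By Fact~\ref{fact:scalar}, w.h.p.\ $\sum_eN_e=O(Kn)$.

\begin{lemma}
\label{lem:edges}
Given a $K$-sample of $G$ with $K=K_\eps$, assign weight $N_e/(Kr_e)$ to each
edge with $N_e>0$. W.h.p.\ this gives an $\eps$-sparsifier of $G$ with $O(Kn)$
edges in $O(m+Kn\log n)$ time.
\end{lemma}

\begin{proof}
A successful trial for $e$ adds $\chi_e\chi_e^T/(Kr_e)$ to the Laplacian, and
this is $\preceq L_G/K$ by Fact~\ref{fact:er}(1). The expected weight of $e$ is
$w_e$. Apply Fact~\ref{fact:matrix} to the trials.
\end{proof}

\section{Sparsifying Random Walks by Sampling Walks}
\label{sec:walks}

This section reduces the sparsification of $G^k$ to finding a $K$-sample of the
\emph{double cover} $\Ghat$. This graph has vertices $u^0,u^1$ for each
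$u\in V$, and an edge $u^0v^1$ of weight $w_{uv}$ for each ordered pair $(u,v)$
with $w_{uv}>0$. It has $2n$ vertices, at most $2m$ edges and no loops.
We index its edges by these ordered pairs.
Given bounds $r_{uv}\ge R_{\Ghat}(u^0,v^1)$ and a walk $\pi=(u_0,\dots,u_k)$ in
$G$, let
\[
r(\pi)=\sum_{i=1}^kr_{u_{i-1}u_i}.
\]

\begin{lemma}
\label{lem:cover}
Every walk $\pi=(u_0,\dots,u_k)$ satisfies
$\chi_{u_0u_k}\chi_{u_0u_k}^T\preceq4\,r(\pi)L_{G^k}$.
\end{lemma}

\begin{proof}
The walk lifts to a walk in $\Ghat$ from $a=u_0^0$ to $b=u_k^{k\bmod2}$.
Exchanging the two layers is an automorphism of $\Ghat$, so $r_{uv}$ also bounds
$R_{\Ghat}(u^1,v^0)$. The triangle inequality gives $R_{\Ghat}(a,b)\le r(\pi)$.

Given $x\in\R^V$, define a vector $y$ on the two layers by $y=(x,x)$ if $k$ is
odd, and $y=(x,D^{-1}Ax)$ if $k$ is even.
In both cases $y_a-y_b=x_{u_0}-x_{u_k}$. Since
$L_{\Ghat}=\left(\begin{smallmatrix}D&-A\\-A&D\end{smallmatrix}\right)$,
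\[
y^TL_{\Ghat}\,y=
\begin{cases}
2\,x^TL_Gx&\text{if $k$ is odd,}\\
x^TL_{G^2}x&\text{if $k$ is even.}
\end{cases}
\]
Now $L_{G^j}=D^{1/2}(I-M^j)D^{1/2}$ for every $j$, where $M=D^{-1/2}AD^{-1/2}$
has its eigenvalues in $[-1,1]$. For $\mu\in[-1,1]$ we have
$1-\mu\le2(1-\mu^k)$ if $k$ is odd, and $1-\mu^2\le1-\mu^k$ if $k$ is even.
Hence $y^TL_{\Ghat}\,y\le4\,x^TL_{G^k}x$.
By Fact~\ref{fact:er}(1), $(x_{u_0}-x_{u_k})^2\le4\,r(\pi)\,x^TL_{G^k}x$.
\end{proof}

Algorithm~\ref{alg:walks} grows one walk from each sampled copy of an edge.

\begin{algorithm}[h]
\caption{$\mathrm{SampleWalks}(G,k,\eps,r,N)$}
\label{alg:walks}
\textbf{Input:} Graph $G$, integer $k$, error $\eps$, and a $K$-sample $(r,N)$
of $\Ghat$ with $K=2kK_\eps$.

\textbf{Output:} An $\eps$-sparsifier of $G^k$.

\smallskip
Start from the empty graph. For each ordered pair $(u,v)$ with $w_{uv}>0$,
repeat $N_{uv}$ times:
\begin{enumerate}
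\item Choose $i\in\{1,\dots,k\}$ uniformly and set $(u_{i-1},u_i)=(u,v)$.
\item Obtain $u_{i-2},\dots,u_0$ by a random walk in $G$ from $u$, and
$u_{i+1},\dots,u_k$ by one from $v$.
\item Add an edge $u_0u_k$ of weight $k/(2K\,r(\pi))$, where
$\pi=(u_0,\dots,u_k)$.
\end{enumerate}
\end{algorithm}

\begin{theorem}
\label{thm:walks}
W.h.p., Algorithm~\ref{alg:walks} outputs an $\eps$-sparsifier of $G^k$ with
$O(Kn)$ edges in $O(m+Kkn\log n)$ time.
\end{theorem}

\begin{proof}
Fix a walk $\pi$. Starting from its $i$th edge in position $i$, Step 2 produces
$\pi$ with probability $w_\pi/w_{u_{i-1}u_i}$. The expected number of copies of
$\pi$ is therefore
\[
\sum_{i=1}^kKw_{u_{i-1}u_i}r_{u_{i-1}u_i}\cdot\frac1k\cdot
\frac{w_\pi}{w_{u_{i-1}u_i}}=\frac Kk\,w_\pi\,r(\pi).
\]
By \eqref{eq:walks}, the expected Laplacian of the output is $L_{G^k}$.
The trials, together with their walks, are independent. By
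Lemma~\ref{lem:cover}, each contributes a matrix
$\preceq(2k/K)L_{G^k}=L_{G^k}/K_\eps$, so Fact~\ref{fact:matrix} applies.

W.h.p.\ there are $O(Kn)$ walks. After computing prefix sums of the weights at
each vertex, a step costs $O(\log n)$ time for one binary search and one
evaluation of $r$.
\end{proof}

\section{Density Independent Sampling by Early Stopping}
\label{sec:sample}

It remains to compute $K$-samples. We first preprocess a sparse graph $H$ so
that $1/\sqrt{R_H(u,v)}$ is approximated by a sum of $d$ nonnegative terms.
Here $d=\Theta(\log n)$, with a sufficiently large constant.
We begin with the embedding of~\cite{SS11}, measured in $\ell_1$ rather than
$\ell_2$. Its proof is in Appendix~\ref{sec:deferred}.

\begin{lemma}
\label{lem:embed}
Given a connected graph $H$ with $O(n\log n)$ edges, w.h.p.\ we can find in
$O(n\log^{11/3}n)$ time points $z_v\in\R^d$ such that, for all vertices $u,v$,
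\[
\tfrac12\,d\sqrt{R_H(u,v)}\le\|z_u-z_v\|_1\le d\sqrt{R_H(u,v)}.
\]
\end{lemma}

The next lemma produces a single term. It uses the fact that an array of length
$n$ can be preprocessed in $O(n\log n)$ time to answer range minimum queries in
$O(1)$ time: store the minimum of every range whose length is a power of two.

\begin{lemma}
\label{lem:cuts}
Given $n$ distinct points $z_v\in\R^d$, in $O(dn\log n)$ time we can draw
(dependent) random variables $T(u,v)$, for $u\ne v$, such that $T(u,v)$ is
exponential with rate $\|z_u-z_v\|_1$ and can be looked up in $O(1)$ time.
\end{lemma}

\begin{proof}
Sort the points along each coordinate. Every gap between consecutive distinct
values cuts the points into a lower and an upper side. Give each gap an
independent exponential time whose rate is the length of the gap. Let $T(u,v)$
be the earliest time of a gap separating $u$ from $v$. The lengths of these
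gaps add up to $\|z_u-z_v\|_1$, so $T(u,v)$ has the required distribution.

In each coordinate the separating gaps are consecutive, so $d$ range minimum
queries find the earliest one. To speed this up, associate with each point the
binary string that lists its side of every gap, in order of time. The strings
of $u$ and $v$ first differ at their earliest separating gap. We can therefore
compare two strings in $O(d)$ time without writing them down, and sort the
points lexicographically as $v_1,\dots,v_n$ in $O(dn\log n)$ time.
In a sorted list, the first position at which two strings differ is the smallest
such position among the neighboring pairs between them. Hence, for $i<j$,
\[
T(v_i,v_j)=\min_{i\le t<j}T(v_t,v_{t+1}),
\]
which is a single range minimum query.
\end{proof}

\begin{corollary}
\label{cor:terms}
Given a graph $H$ with $O(n\log n)$ edges, w.h.p.\ we can build in
$O(n\log^{11/3}n)$ time nonnegative functions $T_1,\dots,T_d$ on pairs $u\ne v$,
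each with $O(1)$ lookup time, whose sum $S=\sum_jT_j$ satisfies the following
for every pair:
\begin{enumerate}
\item $\frac12R_H(u,v)^{-1/2}\le S(u,v)\le4R_H(u,v)^{-1/2}$;
\item at least half of the terms $T_j(u,v)$ are at least $S(u,v)/(4d)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For pairs in different components, let all terms be $0$. Joining the components
by bridges changes no other resistance, so we may assume that $H$ is connected.
Apply Lemma~\ref{lem:embed}, and then apply Lemma~\ref{lem:cuts} independently
$d$ times.

Fix a pair and let $\ell=\|z_u-z_v\|_1$. The variables $\ell\,T_j(u,v)$ are
independent exponentials of mean $1$, and each exceeds $1/2$ with probability
$e^{-1/2}>0.6$. By Chernoff bounds, w.h.p.\ their sum lies in $[d/2,2d]$ and at
least half of them exceed $1/2$. The first event and Lemma~\ref{lem:embed} give
Part 1. Part 2 follows because $1/(2\ell)\ge S(u,v)/(4d)$.
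\end{proof}

We will take $H$ to be a sparsifier of a random half of $G$. The next lemma
shows that this loses little. Cohen et al.~\cite[Theorem 1]{CLMMPS15} prove it
in expectation; we apply their argument at many sample sizes to get high
probability.

\begin{lemma}
\label{lem:half}
Let $G'$ consist of $s=\lceil m/2\rceil$ edges of $G$, chosen uniformly without
replacement. Then w.h.p.\ $\sum_{e\in G}\min(1,w_eR_{G'}(e))=O(n)$.
\end{lemma}

\begin{proof}
By Foster's theorem the edges of $G'$ contribute at most $n$. Let $\Phi$ be the
contribution of the others. List the edges in a uniformly random order
$e_1,\dots,e_m$, let $G_i$ consist of the first $i$, and take $G'=G_s$.
For $s/2<i\le s$, let $X_i=w_{e_i}R_{G_i}(e_i)\in[0,1]$.

First reveal the order backwards. Given $e_{i+1},\dots,e_m$, the edge $e_i$ is
uniform in $G_i$. By Foster's theorem, $X_i$ has conditional mean at most
$n/i\le2n/s$. So w.h.p.\ $\sum_iX_i=O(n)$, by Fact~\ref{fact:scalar}.

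Now reveal it forwards. Given $e_1,\dots,e_{i-1}$, the edge $e_i$ is uniform
outside $G_{i-1}$. By the parallel rule and monotonicity, the conditional mean
$\mu_i$ of $X_i$ satisfies, in every outcome,
\[
\mu_i\ge\frac1{2m}\sum_{e\notin G_{i-1}}\min(1,w_eR_{G_{i-1}}(e))
\ge\frac{\Phi}{2m}.
\]
There are at least $m/4$ indices $i$, so Fact~\ref{fact:scalar} gives
$\Phi/8\le\sum_i\mu_i\le2\sum_iX_i+O(\log n)=O(n)$ w.h.p.
\end{proof}

Algorithm~\ref{alg:sample} combines these pieces.

\begin{algorithm}[h]
\caption{$\mathrm{Sample}(G,K)$}
\label{alg:sample}
\textbf{Input:} Loopless graph $G$ and $K\ge1$.

\textbf{Output:} A $K$-sample $(r,N)$ of $G$.
\begin{enumerate}
\item Let $G'$ consist of $\lceil m/2\rceil$ random edges of $G$. If $m\le n$,
let $H=G'$. Otherwise let $H$ be the $\frac12$-sparsifier of $G'$ given by
$\mathrm{Sample}(G',K_{1/2})$ and Lemma~\ref{lem:edges}.
\item Build $T_1,\dots,T_d$ for $H$ by Corollary~\ref{cor:terms}. These
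implicitly define $r_e=\min\bigl(1/w_e,\;24/S(e)^2\bigr)$.
\item For each edge $e$ of $G$, independently:
\begin{enumerate}
\item Draw $U_e$ uniformly from $(0,1)$ and let $\theta_e=\sqrt{24Kw_e/U_e}$.
\item Add up the terms $T_j(e)$ in a uniformly random order. If the partial sum
reaches $\theta_e$, stop and set $N_e=0$.
\item Otherwise $S(e)$ is now known; set $N_e=\lceil Kw_er_e-U_e\rceil$.
\end{enumerate}
\end{enumerate}
\end{algorithm}

\begin{theorem}
\label{thm:sample}
W.h.p., Algorithm~\ref{alg:sample} returns a $K$-sample of $G$ in
$O(m+n\log^4n+Kn\log^2n)$ time.
\end{theorem}

\begin{proof}
\emph{Correctness.}
By induction, $H$ is a $\frac12$-sparsifier of $G'$ with $O(n\log n)$ edges.
Monotonicity and Corollary~\ref{cor:terms}(1) give
\[
R_G(e)\le R_{G'}(e)\le\tfrac32R_H(e)\le24/S(e)^2\le96R_H(e)\le192R_{G'}(e).
\]
Since also $R_G(e)\le1/w_e$, we have $r_e\ge R_G(e)$. By Lemma~\ref{lem:half},
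$\sum_ew_er_e=O(n)$, with a constant that does not depend on the depth of the
recursion. Each $r_e$ can be computed with $d$ lookups.

Write $\lambda_e=Kw_er_e$. If Step 3(b) stops, then $S(e)\ge\theta_e$, so
$\lambda_e\le24Kw_e/S(e)^2\le U_e$. Thus $N_e=\lceil\lambda_e-U_e\rceil$ holds
in this case too, and the output is a $K$-sample.

\emph{Cost of Step 3.}
We generate each random order lazily, by a Fisher--Yates shuffle, so reading a
term takes $O(1)$ time. We claim that edge $e$ reads $O(1+d\sqrt{\lambda_e})$
terms in expectation. If $r_e=1/w_e$, then $\lambda_e=K\ge1$ and the claim is
trivial. Otherwise $\theta_e/S(e)=\sqrt{\lambda_e/U_e}$.

Call a term \emph{large} if it is at least $S(e)/(4d)$. There are $g\ge d/2$
large terms, by Corollary~\ref{cor:terms}(2), and any
$q=\lceil4d\sqrt{\lambda_e/U_e}\,\rceil$ of them reach $\theta_e$.
Fix $U_e$. If $q\le g$, the expected position of the $q$th large term in a
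random order is $q(d+1)/(g+1)\le2q$. If $q>g$, we read at most $d<2q$ terms.
Since $\E\,U_e^{-1/2}=2$, the expected number of reads is at most
$2+16d\sqrt{\lambda_e}$, proving the claim.

As $d\sqrt{\lambda_e}\le1+d^2\lambda_e$ and $\sum_e\lambda_e=O(Kn)$, Step 3
takes $O(m+Kn\log^2n)$ expected time. Given the functions $T_j$, the numbers of
reads are independent across edges and at most $d$. By Fact~\ref{fact:scalar},
the same time bound holds w.h.p.

\emph{Cost of the recursion.}
Let $B=n\log^{11/3}n$. Every recursive call has parameter $K_{1/2}=O(\log n)$,
so a call on $m'$ edges costs $O(m'+B)$, apart from its own recursive call.
The sizes $m'$ sum to $O(m)$. For $m>n$ there are $O(1+\log(m/n))$ calls, and
\[
B\log(m/n)=B\log(m/B)+B\log(B/n)\le m+O(B\log\log n)=O(m+n\log^4n).
\qedhere
\]
\end{proof}

The main theorem follows from two applications of this sampler.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
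Let $K=2kK_{\eps/3}=O(k\eps^{-2}\log n)$.
Compute a $K$-sample of $\Ghat$ by Theorem~\ref{thm:sample}.
Theorem~\ref{thm:walks} turns it into an $(\eps/3)$-sparsifier $\widetilde G$ of
$G^k$ with $O(Kn)$ edges. Delete the loops of $\widetilde G$ and merge its
parallel edges, which preserves its Laplacian.
Then compute a $K_{\eps/3}$-sample of $\widetilde G$ and apply
Lemma~\ref{lem:edges}.

The result has $O(\eps^{-2}n\log n)$ edges. It is an $\eps$-sparsifier of $G^k$
because $(1-\eps/3)^2\ge1-\eps$ and $(1+\eps/3)^2\le1+\eps$. The total time is
$O(m+n\log^4n+Kn\log^2n+Kkn\log n)$, which is the stated bound.
\end{proof}

\appendix

\section{Deferred Proofs}
\label{sec:deferred}

Both arguments below are standard and are included for completeness.

\begin{proof}[Proof of Fact~\ref{fact:scalar}]
For $x\in[0,1]$ we have $e^x\le1+2x$ and $e^{-x}\le1-x/2$. So the conditional
means of $e^{X_i}$ and $e^{-X_i}$ are at most $e^{2\mu_i}$ and $e^{-\mu_i/2}$.
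By induction, $\exp\sum_i(X_i-2\mu_i)$ and $\exp\sum_i(\mu_i/2-X_i)$ have mean
at most $1$. By Markov's inequality, each exceeds $n^c$ with probability at most
$n^{-c}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:embed}]
Let $L=L_H=Q^TQ$, where $Q$ has a row $\sqrt{w_e}\,\chi_e^T$ for each edge $e$
of $H$. Draw a standard Gaussian vector $g$ indexed by the edges, and let
$y=L^\dag Q^Tg$. Its covariance is $L^\dag$, so $y_u-y_v$ is a centered Gaussian
with variance $R_H(u,v)$. Since $QL^\dag Q^T$ is an orthogonal projection,
$\|y\|_L\le\|g\|_2$, which is $O(n)$ w.h.p.

Apply Fact~\ref{fact:solver} to $b=Q^Tg=Ly$, with $\delta$ a small constant
multiple of $1/n$, to obtain $z$ with $\|z-y\|_L\le0.1$.
By Fact~\ref{fact:er}(1), $z_u-z_v$ differs from $y_u-y_v$ by at most
$0.1\sqrt{R_H(u,v)}$.

Use $d$ independent repetitions as the coordinates of the points. The absolute
value of a standard Gaussian has mean $\sqrt{2/\pi}\approx0.8$. By a Chernoff
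bound, w.h.p.\ the average of the $d$ values $|y_u-y_v|/\sqrt{R_H(u,v)}$ lies in
$[0.7,0.9]$ for every pair $u\ne v$. Allowing for the solver's error,
$\|z_u-z_v\|_1/(d\sqrt{R_H(u,v)})$ lies in $[0.6,1]$.

Finally, restart the solver whenever it exceeds twice its expected time bound.
Each attempt finishes with probability at least $1/2$. So w.h.p.\ $O(d)$
attempts solve all $d$ systems, and none of them returns a wrong answer.
The total time is
\[
O\bigl(d\cdot n\log n\cdot\log^{1/2}n\,(\log\log n)^4\cdot\log n\bigr)
=O(n\log^{11/3}n).
\qedhere
\]
\end{proof}

\end{document}
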